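\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\At}{\mathit{At}}
\newcommand{\grow}{\mathit{grow}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}

\title{Counting and computing minimal models, stable models\\
and answer sets without case analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the main results of Lonc and
Truszczy\'nski on 3-CNF theories and on normal and disjunctive 3-programs.
We show that there are at most $(5/3)^n$ minimal models, stable models or
answer sets. Stable models can be listed deterministically in time
$O(m\,1.67^n)$, and minimal models and answer sets in time $O(m\,2.17^n)$.
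The original bounds were $1.6701..^n$, $O(m\,1.6701..^n)$ and
$O(mn^2\,2.2782..^n)$. Our argument is a simplified form of monotone local
search. The counting bound is one application of the binomial theorem. The
same identity gives the algorithms, with no hashing, no estimates of binomial
coefficients and no external satisfiability algorithm. The proofs apply to
clauses of any bounded length.
\end{abstract}

\section{Introduction}

This paper is about the number of \emph{minimal models} of a CNF theory,
\emph{stable models} of a normal program and \emph{answer sets} of a
disjunctive program, and about the time needed to list them. A theory or
program whose clauses have at most $t$ literals is called a \emph{$t$-CNF
theory} or a \emph{$t$-program}. We identify an interpretation with the set of
atoms it makes true. The letter $n$ stands for the number of atoms of the
input and $m$ for its size, measured in atom occurrences. Inputs are assumed
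to be nonempty and free of empty clauses.

Exhaustive search lists stable models in time $O(m2^n)$, and minimal models
and answer sets in time $O(m3^n)$. Lonc and Truszczy\'nski \cite{lt06}
improved both bounds for $t=3$, and proved that the number of objects to be
listed is at most $1.6701..^n$. Their proof rests on a branching rule with 21
cases, many of them subdivided, which is analyzed with a numerically tuned
measure. For minimal transversals of hypergraphs, that is, for theories without
negation, Cochefert et al.\ \cite{ccgk16} give other branching algorithms.

The closest earlier work, and the simplest route to these results that we know
of, is the \emph{monotone local search} of Fomin, Gaspers, Lokshtanov and
Saurabh \cite{fgls19}. It guesses a random part of a solution and completes it
by bounded branching. It yields the bound $(2-1/t)^n n^{O(1)}$ on the number of
minimal transversals of a hypergraph of rank $t$, and lists them in time
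$(2-1/t)^{n+o(n)}$. It carries over readily to minimal models. Both this
strategy and the constant $2-1/t$ are due to \cite{fgls19}. Our contribution is
a shorter proof, which differs from that route in three places.

\begin{enumerate}
\item In \cite{fgls19} the size of the guess is optimized for each solution
size, and the resulting ratios of binomial coefficients have to be estimated.
We give a guess $X$ the weight $(1-1/t)^{|X|}$. The binomial theorem then
handles all sizes at once, and no polynomial factor appears.

\item The deterministic algorithm of \cite{fgls19} needs set-inclusion
families. These are built by spreading the solution over about $\log n$ buckets
with pairwise independent hash functions, running greedy set cover in each
bucket, and combining the results (see also \cite[Section 9.1]{gas26}). We use
one finite table and repeat it on consecutive blocks of atoms. The table serves
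sets of every size, so the solution need not be spread evenly.

\item Minimality of a candidate must still be tested. In \cite{lt06} this is
done with the 3-SAT algorithm of \cite{dgh02}, and candidates are then split by
size at a numerically chosen threshold. Our listing algorithm serves as its own
minimality test, and no split is needed.
\end{enumerate}

Several other ideas are borrowed. Choosing a covering code at random and
concatenating copies of it comes from Dantsin et al.\ \cite{dgh02}; one-sided
covering codes were studied in \cite{cek02}. Families of pairs (set, search
depth) with an exponential cost, and products of such families, appear as
\emph{extension families} in \cite{ekmns23}. A base of the form $s+1-1/t$ occurs
in the multivariate version of monotone local search \cite{gl17}. Inequality
(\ref{kraft}) below is Kraft's inequality. Gurumukhani et al.\ \cite{gkprst26}
use it for theories with two positive literals per clause, together with
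weighted covers of solutions by their subsets. None of these results is assumed
in our proofs.

Section \ref{res} states the theorems and Section \ref{prel} describes a search
procedure. Section \ref{count} proves the counting bound. Section \ref{cov}
constructs the starting points of the search, Section \ref{algs} derives the
algorithms, and Section \ref{disc} contains closing comments.

\section{Main results}
\label{res}

In the three theorems, $t\geq 2$ is a fixed integer, and all algorithms are
deterministic. The first theorem is the counting bound.

\begin{theorem}
\label{t-count}
The number of minimal models of a $t$-CNF theory, of stable models of a normal
$t$-program and of answer sets of a disjunctive $t$-program is at most
$(2-1/t)^n$. For $t=3$, it is at most $(5/3)^n$.
\end{theorem}

Stability can be checked in polynomial time, and so stable models can be listed
at nearly the same exponential rate.

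\begin{theorem}
\label{t-stable}
For every $\lambda>2-1/t$, the stable models of a normal $t$-program can be
listed in time $O(m\lambda^n)$. For $t=3$, time $O(m\,1.67^n)$ suffices.
\end{theorem}

For the other two problems, we also pay for testing minimality.

\begin{theorem}
\label{t-min}
For every $\lambda>3-1/t-1/(t-1)$, the minimal models of a $t$-CNF theory and
the answer sets of a disjunctive $t$-program can be listed in time
$O(m\lambda^n)$. For $t=3$, time $O(m\,2.17^n)$ suffices.
\end{theorem}

Since $5/3<1.67<1.6701$ and $13/6<2.17<2.2782$, these statements imply, in the
same order, Theorems 3, 4 and 5 of \cite{lt06}, which are the main results of
that paper.

\section{Technical preliminaries and an auxiliary algorithm}
\label{prel}

Models of a theory $T$ are subsets of a finite set $V$ that contains the set
$\At(T)$ of its atoms. Unless we say otherwise, $V=\At(T)$. A model is
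\emph{minimal} if none of its proper subsets is a model.

A disjunctive program $P$ consists of rules
\[
c_1\vee\dots\vee c_p\leftarrow a_1,\dots,a_k,\n(b_1),\dots,\n(b_l),
\]
and it is \emph{normal} if $p=1$ in every rule. Reading each rule as the clause
\[
c_1\vee\dots\vee c_p\vee\neg a_1\vee\dots\vee\neg a_k\vee b_1\vee\dots\vee b_l
\]
turns $P$ into a CNF theory $T(P)$. The \emph{reduct} $P^M$ is obtained by
dropping the rules in which some $b_j$ belongs to $M$, and erasing all
$\n(b_j)$ from the other rules. The set $M$ is an \emph{answer set} of $P$ if it
is a minimal model of $T(P^M)$. Answer sets of normal programs are called
\emph{stable models}. The next lemma is standard.

\begin{lemma}
\label{reduct}
A set $M$ is a model of $T(P)$ if and only if it is a model of $T(P^M)$. Every
answer set of $P$ is a minimal model of $T(P)$.
\end{lemma}

\begin{proof}
The dropped rules are true in $M$, and the erased atoms $b_j$ are false in
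every subset of $M$. This gives the first claim. It also shows that every model
$N\subseteq M$ of $T(P)$ is a model of $T(P^M)$. If $M$ is an answer set, that
forces $N=M$.
\end{proof}

Only positive literals matter for our search. For $t\geq1$, we call a CNF theory
a \emph{$t^+$-theory} if each of its clauses has at most $t$ positive literals.
Every $t$-CNF theory is a $t^+$-theory. The procedure $\grow$ in Figure
\ref{fig} tries to turn a set $X$ into a model by adding at most $r$ atoms.

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\quad\=\qquad\=\qquad\=\kill
\>$\grow(T,X,r)$\\
\>1\>\textbf{if} $X$ is a model of $T$ \textbf{then} output $X$\\
\>2\>\textbf{else if} $r>0$ \textbf{then}\\
\>3\>\>let $c$ be the first clause of $T$ that is false in $X$\\
\>4\>\>\textbf{for each} positive literal $a$ of $c$ \textbf{do}
$\grow(T,X\cup\{a\},r-1)$
\end{tabbing}
\vspace*{-0.15in}
\caption{Procedure $\grow$}
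\label{fig}
\end{figure}

For a $t^+$-theory, the tree of calls made by $\grow(T,X,r)$ has depth at most
$r$, and each node has at most $t$ children. So it has at most $t^r$ leaves and
at most $(r+1)t^r$ nodes. Each output is a model with at most $|X|+r$ atoms.

\begin{lemma}
\label{path}
Let $M$ be a minimal model of $T$, let $X\subseteq M$ and let $r\geq|M-X|$.
Then $M$ is output at a leaf of depth $|M-X|$ in the tree of $\grow(T,X,r)$.
\end{lemma}

\begin{proof}
We use induction on $|M-X|$. If $X=M$, line 1 outputs $M$. Otherwise $X$ is not
a model, by the minimality of $M$, and line 3 selects a clause $c$. All atoms
negated in $c$ lie in $X$, and hence in $M$. As $M$ satisfies $c$, some positive
literal $a$ of $c$ lies in $M$. Moreover $a\notin X$, since $c$ is false in $X$.
The induction hypothesis applies to the call with $X\cup\{a\}$.
\end{proof}

We will use the binomial theorem in the following form. For $s\geq1$ and every
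finite set $M$,
\begin{equation}
\label{binom}
\sum_{X\subseteq M}(s-1/t)^{|X|}\,t^{-|M-X|}=s^{|M|}.
\end{equation}

\section{The number of minimal models}
\label{count}

\noindent\textbf{Proof of Theorem \ref{t-count}.}
By Lemma \ref{reduct}, it is enough to bound the size of the family $\M$ of
minimal models of a $t^+$-theory $T$. Fix $X\subseteq V$ and walk down the tree
of $\grow(T,X,n)$, choosing each child uniformly at random. By Lemma \ref{path},
the walk ends at a given $M\in\M$ with $M\supseteq X$ with probability at least
$t^{-|M-X|}$. These events are disjoint, so
\begin{equation}
\label{kraft}
\sum_{M\in\M,\ M\supseteq X}t^{-|M-X|}\leq 1.
\end{equation}
We apply (\ref{binom}) with $s=1$, exchange the two sums, and apply
(\ref{kraft}):
\[
|\M|=\sum_{M\in\M}\ \sum_{X\subseteq M}(1-1/t)^{|X|}\,t^{-|M-X|}
\leq\sum_{X\subseteq V}(1-1/t)^{|X|}=(2-1/t)^n. \tag*{$\square$}
\]

\section{A cover that does not depend on the theory}
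\label{cov}

To list the minimal models, we need starting points for $\grow$. A \emph{seed}
is a pair $(X,r)$, where $X\subseteq V$ and $r$ is an integer with
$0\leq r\leq|V|$. It \emph{covers} a set $M$ if $X\subseteq M$ and $|M-X|=r$. A
\emph{cover} of $V$ is a list of seeds such that every subset of $V$ is covered
by one of them.

Given an integer $t\geq1$ and a real $s\geq1$, the \emph{cost} of a seed is
\[
w(X,r)=t^r s^{|X|+r},
\]
and the cost of a list is the sum of the costs of its entries. The factor $t^r$
bounds the number of outputs of $\grow(T,X,r)$. The factor $s^{|X|+r}$ will pay
for testing each output; for stable models we will take $s=1$.

\begin{lemma}
\label{cover}
Fix $t\geq1$, $s\geq1$ and $\lambda>s+1-1/t$. There is a deterministic algorithm
that, given a set $V$ of $n\geq 1$ atoms, generates a cover of $V$ of cost
$O(\lambda^n)$, spending time $O(n)$ on each seed.
\end{lemma}

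\begin{proof}
Put $u=s-1/t\geq0$. Since $\lambda>1+u$, we can fix an integer $b\geq3$ with
\begin{equation}
\label{block}
2b(b+1)(1+u)^b\leq\lambda^b.
\end{equation}

We first show that a set $B$ of $b$ atoms has a cover of cost at most
$\lambda^b$. For each seed $(X,r)$ of $B$, let
\[
p(X,r)=\frac{b\,u^{|X|}}{w(X,r)}.
\]
Keep the seed with probability $\min\{1,p(X,r)\}$, independently of the others.
The seeds that cover a set $M\subseteq B$ are the pairs $(X,|M-X|)$ with
$X\subseteq M$. By (\ref{binom}), their values of $p$ add up to
\[
b\,s^{-|M|}\sum_{X\subseteq M}u^{|X|}\,t^{-|M-X|}=b.
\]
As $1-\min\{1,p\}\leq e^{-p}$, the set $M$ remains uncovered with probability at
most $e^{-b}$. So the kept seeds fail to form a cover with probability at most
$2^be^{-b}<1/2$. Their expected cost is at most
\[
\sum_{r=0}^{b}\sum_{X\subseteq B}b\,u^{|X|}=b(b+1)(1+u)^b\leq\lambda^b/2.
\]
By Markov's inequality, the cost exceeds $\lambda^b$ with probability at most
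$1/2$. Hence some cover $\C$ of $B$ has cost at most $\lambda^b$. It is a finite
table that depends only on $t$, $s$ and $\lambda$, and we make it part of the
algorithm. (For rational $s$ and $\lambda$, it can be found once and for all by
exhaustive search.)

Now split $V$ into blocks $B_1,\dots,B_q$ of size $b$ and a remainder $B_0$ of
size less than $b$. On each of $B_1,\dots,B_q$ take a copy of $\C$. On $B_0$ take
the cover consisting of all seeds $(X,0)$, whose cost is at most $(1+s)^b$. For
every way of choosing one seed $(X_i,r_i)$ from each of these $q+1$ covers,
generate the seed
\[
(X_0\cup\dots\cup X_q,\ r_0+\dots+r_q).
\]
This takes time $O(n)$ per seed. If $(X_i,r_i)$ covers $M\cap B_i$ for every $i$,
the generated seed covers $M$. So we obtain a cover of $V$. The cost of a
generated seed is $\prod_i w(X_i,r_i)$. Therefore the cost of the whole list is
the product of the costs of the $q+1$ covers, which is at most
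$(1+s)^b\lambda^{bq}=O(\lambda^n)$.
\end{proof}

\begin{corollary}
\label{list}
Fix $t\geq1$, $s\geq1$ and $\lambda>s+1-1/t$. Given a $t^+$-theory $T$ of size
$m\geq1$ over a set $V$ of $n$ atoms, one can produce in time $O(m\lambda^n)$ a
list $Y_1,Y_2,\dots$ of models of $T$ that includes all minimal models and
satisfies $\sum_j s^{|Y_j|}=O(\lambda^n)$.
\end{corollary}

\begin{proof}
Choose $\lambda_0$ with $s+1-1/t<\lambda_0<\lambda$, and run $\grow(T,X,r)$ for
each seed of the cover that Lemma \ref{cover} gives for $\lambda_0$. By Lemma
\ref{path}, every minimal model is output. A seed $(X,r)$ produces at most $t^r$
models, each with at most $|X|+r$ atoms. So it contributes at most $w(X,r)$ to
the sum, and the sum is $O(\lambda_0^n)$. The seed also causes at most
$(n+1)t^r\leq(n+1)w(X,r)$ calls, each taking time $O(m+n)$. The total time is
$O((m+n)(n+1)\lambda_0^n)=O(m\lambda^n)$.
\end{proof}

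\section{Computing stable models, minimal models and answer sets}
\label{algs}

It remains to filter the list of Corollary \ref{list}.

\medskip
\noindent\textbf{Proof of Theorem \ref{t-stable}.}
Choose $\lambda_0$ with $2-1/t<\lambda_0<\lambda$. Apply Corollary \ref{list} to
$T(P)$, with $s=1$ and with $\lambda_0$ in place of $\lambda$. The list has
$O(\lambda_0^n)$ entries, and by Lemma \ref{reduct} it contains all stable
models. An entry $Y$ is stable exactly when it equals the least model of the
Horn program $P^Y$. That model is computed by at most $n+1$ passes through the
rules. The total time is $O(mn\lambda_0^n)=O(m\lambda^n)$. \hfill$\square$

\medskip
For Theorem \ref{t-min} we need a minimality test. Once a model is known,
looking for a smaller one is a problem of the same kind, with $t-1$ in place
of $t$.

\begin{lemma}
\label{test}
Fix $t\geq2$ and $s>2-1/(t-1)$. Given a $t$-CNF theory $S$ of size at most $m$
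and a model $M$ of $S$ with $|M|\leq m$, one can decide in time $O(m\,s^{|M|})$
whether $M$ is minimal.
\end{lemma}

\begin{proof}
Drop from $S$ each clause with a literal $\neg a$ such that $a\notin M$; these
clauses hold in all subsets of $M$. From the other clauses erase the atoms
outside $M$, which are false in all subsets of $M$. Finally, replace every
literal by its dual, and call the result $S'$. For $D\subseteq M$, the set $M-D$
is a model of $S$ if and only if $D$ is a model of $S'$.

A clause of $S$ that was not dropped is true in $M$, while all its negative
literals are false in $M$. So it has a positive literal, and hence at most $t-1$
negative ones. It follows that $S'$ is a $(t-1)^+$-theory over $M$. The same
holds for $S'\cup\{a\}$, which is $S'$ extended by the unit clause $a$, for any
$a\in M$.

The model $M$ fails to be minimal exactly when $S'$ has a nonempty model
$D\subseteq M$, that is, when one of the $|M|$ theories $S'\cup\{a\}$ is
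satisfiable. A theory is satisfiable if and only if it has a minimal model, and
so if and only if its list from Corollary \ref{list} is nonempty. We use that
corollary with the parameters $t-1$, $1$ and $s_0$ in place of $t$, $s$ and
$\lambda$, where $2-1/(t-1)<s_0<s$. The total time is
$O(m+|M|\,m\,s_0^{|M|})=O(m\,s^{|M|})$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t-min}.}
Since $\lambda>3-1/t-1/(t-1)$, we can choose $s>2-1/(t-1)$ such that
$\lambda>s+1-1/t$. Apply Corollary \ref{list}, with this $s$, to the input theory
$T$, or to $T(P)$ if the input is a program $P$. By Lemma \ref{reduct}, the list
contains all the sets we are looking for, and each entry $Y_j$ is a model of $T$,
respectively of $T(P^{Y_j})$. Output $Y_j$ if Lemma \ref{test} finds it to be a
minimal model of that theory. All the tests together take time
$O(m\sum_j s^{|Y_j|})=O(m\lambda^n)$. \hfill$\square$

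\section{Discussion}
\label{disc}

The algorithms work in polynomial space, because seeds and candidates can be
processed as they are generated. A set may be reached more than once, but
repetitions can be suppressed without storing the output. Accept a candidate $Y$
only if two conditions hold. First, in every block $B_i$, the chosen seed is the
first one in its table that covers $Y\cap B_i$. Second, at every step of
$\grow$, the added atom is the first positive literal of $c$ that belongs to $Y$.
By the proof of Lemma \ref{path}, exactly one occurrence of each minimal model
meets both conditions. Checking them takes time $O(m)$.

The price of the short proof is a very large constant in the running times. For
$t=3$, $s=1$ and $\lambda=1.67$, condition (\ref{block}) requires a block size
close to $10^4$. For actual computation the branching algorithm of \cite{lt06}
remains preferable. Theorem \ref{t-count} has no hidden constant and holds for
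every $n$. We have not tried to optimize Theorem \ref{t-min}: any minimality test
that runs in time $O(m\,s^{|M|})$, with $s\geq1$, can replace Lemma \ref{test},
and gives every base greater than $s+1-1/t$.

For $t=2$ our method gives the base $3/2$, so it does not recover the optimal
bound $3^{n/3}$ that \cite{lt06} proves by a separate argument. For $t=3$, the
examples in \cite{lt06} have $10^{n/5}=1.5848..^n$ minimal models. Our argument
does not close the gap between this base and $5/3$.

\end{document}
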